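\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\M{\mathcal{M}}
\def\E{\mathcal{E}}
\def\Sol{\mathcal{S}}
\def\si{\sigma}
\def\ga{\gamma}
\def\k{\kappa}
\def\l{\lambda}
\def\th{\theta}
\def\vp{\varphi}
\def\RH{\mathrm{RH}}
\def\Tr{\mathrm{Tr}}
\def\Per{\mathrm{Per}}

\title{\bf An Exact Trace Formula for \\[2mm]
the Periodic Solutions of Painlev\'e V\!I}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iwasaki and Uehara proved that, for every parameter, the sixth Painlev\'e equation has $\l^n+O(1)$ isolated solutions of period $n$ along a non-elementary loop of dynamical degree $\l$. We show that the error stays bounded when the solutions are weighted by any function holomorphic near the bounded orbits. More precisely, after a bounded correction from Riccati curves, the weighted count has a three-term expansion with a doubly exponentially small remainder. The remainder is zero for polynomial weights of degree at most $\l^{n/2-4}$, and this range is optimal up to a constant factor. Correlations for the measure of maximal entropy have an expansion of the same kind. The results hold for all parameters.
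\end{abstract}

\section{Introduction} \label{sec:intro}

Iwasaki and Uehara \cite{IU2} counted the periodic solutions of the sixth Painlev\'e equation, for all parameters, up to a bounded error. They also showed that these solutions equidistribute toward a mixing measure, with no estimate of speed. The purpose of this paper is to replace these statements by exact formulas for holomorphic observables.

The count in \cite{IU2} comes from the Lefschetz formula on a compact surface. That formula admits no weights, since a compact surface has no nonconstant holomorphic function. Nor can we use a Markov partition, since the dynamics is not uniformly hyperbolic in general. Instead we cut a periodic orbit at the time farthest from the place where the weight is evaluated, and deform the closing condition with a parameter $t\in\C$. The weighted count becomes an entire function of $t$ with sublinear growth, so it is constant. At $t=0$ it is the trace of a $6\times6$ matrix.

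We follow the notation of \cite{IU2}. Let $\M_z(\k)$ be the space of meromorphic solution germs of Painlev\'e VI at a point $z\in Z=\P^1\setminus\{0,1,\infty\}$, where the parameter $\k$ lies in a four-dimensional affine space $\mathcal{K}$. Continuation along $\ga\in\pi_1(Z,z)$ gives an automorphism $\ga_*$ of $\M_z(\k)$. The Riemann-Hilbert correspondence $\RH$ is a proper holomorphic map from $\M_z(\k)$ onto the cubic surface
\[
\Sol(\th):\quad x_1x_2x_3+x_1^2+x_2^2+x_3^2-\th_1x_1-\th_2x_2-\th_3x_3+\th_4=0,
\]
where $\th$ is determined by $\k$. It is a minimal resolution of singularities. The parameter $\k$ is {\sl generic} if $\Sol(\th)$ is smooth. The fiber $\E_s$ over a singular point $s$ is a connected union of rational curves, called {\sl Riccati curves}. A {\sl polynomial} on $\M_z(\k)$ will mean a polynomial in the monodromy traces $x_1,x_2,x_3$.

Throughout the paper the loop $\ga$ is {\sl non-elementary}, which means that it is not conjugate to a power of a simple loop around $0$, $1$ or $\infty$. We take $\ga$ of minimal length in its conjugacy class; this normalization only affects the explicit bounds on degrees below. Let $\l=\l(\ga)>1$ be its first dynamical degree, and let $\Per_n^i(\ga;\k)$ be the set of isolated fixed points of $\ga_*^n$. All sums over fixed points and intersection points are taken with multiplicity. By the main theorems of \cite[Theorems 1.5 and 1.6]{IU2}, the map $\ga_*$ has a mixing probability measure $\mu=\mu_\ga$ of maximal entropy $\log\l$, and
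\begin{equation} \label{eqn:IU}
\#\Per_n^i(\ga;\k)=\l^n+O(1).
\end{equation}

Let $K(\ga)\subset\M_z(\k)$ be the set of points whose two-sided orbit is relatively compact. It is compact, and it contains the nonwandering set and all Riccati curves. A function $\vp$ holomorphic near $K(\ga)$ takes a constant value $\vp(\E_s)$ on each $\E_s$. Here is our first main theorem.

\begin{theorem} \label{thm:main1}
Let $\k\in\mathcal{K}$ be arbitrary. For each singular point $s$ there is a bounded sequence of integers $\delta_s(n)\ge0$, with $\delta_s(n)=0$ unless $\ga_*^n$ fixes a curve in $\E_s$ pointwise, such that the sums
\begin{equation} \label{eqn:T}
T_n(\vp):=\sum_{Q\in\Per_n^i(\ga;\k)}\vp(Q)+\sum_s\delta_s(n)\,\vp(\E_s)
\end{equation}
have the following properties.
\begin{enumerate}
\item[$(1)$] There are linear functionals $\nu$ and $\mu'$ such that, for every function $\vp$ holomorphic near $K(\ga)$,
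\begin{equation} \label{eqn:main}
T_n(\vp)=\l^n\int\vp\,d\mu+\nu(\vp)+\l^{-n}\mu'(\vp)+R_n(\vp),
\end{equation}
where $R_n(\vp)=O(\exp(-\varepsilon\l^{n/2}))$ for some $\varepsilon>0$ depending on $\vp$.
\item[$(2)$] If $n\ge2$ and $\vp$ is a polynomial of degree at most $\l^{n/2-4}$, then $R_n(\vp)=0$.
\item[$(3)$] This range is optimal up to a constant factor. Namely, there is a constant $C$ such that, among any four consecutive large integers $n$, one has $R_n(\vp)\neq0$ for at least one $n$ and some polynomial $\vp$ of degree at most $C\l^{n/2}$.
\end{enumerate}
\end{theorem}

In particular, for every $\vp$ as in (1),
\begin{equation} \label{eqn:bounded}
\sum_{Q\in\Per_n^i(\ga;\k)}\vp(Q)=\l^n\int\vp\,d\mu+O(1).
\end{equation}
The estimate (\ref{eqn:IU}) is the case $\vp=1$, for which $\nu(1)=4$ and $\mu'(1)=1$. Two consequences are a local form of (\ref{eqn:IU}) and an extension to smooth weights in the real case.

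\begin{corollary} \label{cor:piece}
If $A$ is an open and closed subset of $K(\ga)$, then $A$ contains $\mu(A)\l^n+O(1)$ points of $\Per_n^i(\ga;\k)$, and $R_n(1_A)=0$ for all large $n$. Moreover $(\l-1)(\l-\l^{-1})\,\mu(A)\in\Z[\l]$.
\end{corollary}

\begin{corollary} \label{cor:real}
Suppose that $x_1,x_2,x_3$ are real at every periodic point of $\ga_*$. Then $(\ref{eqn:bounded})$ holds for every function $\vp(x_1,x_2,x_3)$ of H\"older class $C^\beta$ on $\R^3$ with $\beta>2$. For $0<\beta<2$ it holds with error $O(\l^{(1-\beta/2)n})$.
\end{corollary}

By Cantat \cite[Theorem 1.2]{Cantat}, the hypothesis of Corollary \ref{cor:real} is satisfied for every $\ga$ when, for instance, $\th=(0,0,0,-D)$ with $D\ge4$. Our second main theorem gives the mixing property a similarly exact form.

\begin{theorem} \label{thm:main2}
Let $\k\in\mathcal{K}$ be arbitrary. There are bilinear forms $B_1$ and $B_2$ such that, for all $\vp$ and $\psi$ holomorphic near $K(\ga)$,
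\[
\int\vp\cdot(\psi\circ\ga_*^n)\,d\mu=\int\vp\,d\mu\int\psi\,d\mu
+\frac{B_1(\vp,\psi)}{\l^{n}}+\frac{B_2(\vp,\psi)}{\l^{2n}}
+O(\exp(-\varepsilon\l^{n/2}))
\]
with some $\varepsilon>0$. The remainder is zero if $n\ge2$ and $\vp$, $\psi$ are polynomials with $\deg\vp+\deg\psi\le\l^{n/2-4}$.
\end{theorem}

\begin{example} \label{ex:Poch}
Let $\wp$ be the Pochhammer loop of \cite[Section 6]{IU2}, for which $\l=9+4\sqrt5$. For every $\k$ and every $n\ge10$ we shall find
\begin{gather*}
T_n(x_2)=\th_2\Bigl(1+\frac{\l^n-\l^{-n}}{2\sqrt5}\Bigr),
\qquad \int x_2\,d\mu=\frac{\th_2}{2\sqrt5},\\
\int x_2\cdot(x_2\circ\wp_*^n)\,d\mu=\frac{\th_2^2}{20}
+\frac{\th_2^2-2\th_4-8}{2\sqrt5}\,\l^{-n}-\frac{\th_2^2}{20}\,\l^{-2n}.
\end{gather*}
So all three terms of each expansion do occur.
\end{example}

Equidistribution of periodic points is due to Bedford, Lyubich and Smillie \cite{BLS} for H\'enon maps, and to Dujardin \cite{Dujardin} for a large class of birational surface maps. De Th\'elin, Dinh and Kaufmann \cite{DDK} recently proved that it is exponentially fast for H\'enon maps. For rational maps of degree $d$ in one variable, Gauthier and Vigny \cite{GV} obtained the speed $(nd^{-n})^{1/2}$. Exponential mixing was proved by Dinh \cite{Dinh} for H\'enon maps and was extended in \cite{BD,DV}. These results allow non-holomorphic test functions, so they are not contained in ours. On the other hand, they give neither a bounded error in the count nor the lower-order terms.

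For polynomials in one variable, exact formulas for holomorphic moments are classical (see \cite{BGH}). Exact sum rules over periodic orbits of polynomial maps appear in \cite{CHRV,LSY}. Our use of Liouville's theorem goes back to the trace form of Abel's theorem (see \cite{Griffiths}), and the degeneration of the diagonal of $\P^2$ under a torus action is also classical. The results of \cite{IU2} are used to identify the leading coefficients and to bound $\delta_s(n)$.

\begin{remark}
It is natural to ask whether (\ref{eqn:bounded}) holds, perhaps with a subexponential error, for all smooth weights and all parameters. We prove this only under the hypothesis of Corollary \ref{cor:real}, and leave the general case open.
\end{remark}

The plan of the paper is as follows. Section \ref{sec:Pre} collects known facts and derives a growth estimate. In Section \ref{sec:diag} we deform the closing condition, and in Section \ref{sec:trace} we deduce a trace formula on smooth cubic surfaces. The main theorems and their corollaries are proved in Section \ref{sec:MT}. Section \ref{sec:Ex} computes the coefficients for one of the functions $x_i$ along an arbitrary non-elementary loop.

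\section{Preliminaries} \label{sec:Pre}

Let $\si_i$ be the involution $x_i\mapsto\th_i-x_i-x_jx_k$ of $\Sol(\th)$, where $\{i,j,k\}=\{1,2,3\}$. Write $x_i=X_i/X_0$. The closure of $\Sol(\th)$ in $\P^3$ meets the plane $X_0=0$ in the reduced divisor $L=L_1+L_2+L_3$, where $L_i=\{X_0=X_i=0\}$, and it is smooth along $L$. Put $p_i=L_j\cap L_k$. We use the following facts.

\begin{enumerate}
\item[(F1)] The spaces $\M_z(\k)$ form a smooth family over $\mathcal{K}$, on which $\ga_*$ and $\RH$ are holomorphic \cite{IIS1,IIS2}. The non-generic parameters form a locally finite union of hyperplanes. One has $\RH\circ\ga_*=\si\circ\RH$, where $\si=\si_{i_1}\cdots\si_{i_m}$ is a reduced word independent of $\k$, of even length, containing all three letters, with $i_1\ne i_m$ \cite[Sections 3 and 5]{IU2}.

\item[(F2)] Put $p_+=p_{i_1}$ and $p_-=p_{i_m}$. The map $\si^{\pm1}$ is holomorphic off $p_\mp$ and contracts $L\setminus\{p_\mp\}$ to $p_\pm$. The number $\alpha=\l+\l^{-1}$ is an integer $\ge4$ \cite[Section 4]{IU2}.

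\item[(F3)] In suitable coordinates $(w_1,w_2)$ centered at $p_+$, the map $\si$ is monomial. Its matrix of exponents $N$ has positive integer entries and eigenvalues $\l^{\pm1}$ \cite[Theorem 3.1]{Cantat}. The same holds for $\si^{-1}$ at $p_-$.

\item[(F4)] Let $\k$ be generic. The closure $X$ of $\Sol(\th)$ is a blow-up $\pi:X\to\P^2$ at six distinct points, and the exceptional curves $E_1,\dots,E_6$ avoid $p_\pm$ \cite[Section 3]{IU2}. Let $V\subset H:=H^2(X,\C)$ be the three-dimensional space spanned by the classes $[L_i]$. The operator $F=\si^*$ preserves the decomposition $H=V\oplus V^\perp$, has eigenvalues $0,\l,\l^{-1}$ on $V$, and is unitary on $V^\perp$. Its adjoint for the intersection form is $F'=(\si^{-1})^*$ \cite[proof of Theorem 4.2]{IU2}. The map $\si^n$ has $\l^n+\l^{-n}+4$ fixed points on $\Sol(\th)$ \cite[Theorem 3]{IU1} and two simple ones on $L$.

\item[(F5)] For every $\k$ there are sets $\mathcal{P}_n\subset\Per_n^i(\ga;\k)$ of saddle points such that $\#\mathcal{P}_n\sim\l^n$ and the uniform probability measures on $\mathcal{P}_n$ converge to $\mu$ \cite[Theorem 4.5]{IU2}.
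\end{enumerate}

In (F4), the Lefschetz formula shows that $F$ has trace $4$ on the four-dimensional space $V^\perp$. Being unitary, $F$ is the identity there. Hence
\[
H=W\oplus\ker F,\qquad W:=F(H),
\]
and $F|_W$ is diagonalizable with eigenvalues $\l,1,1,1,1,\l^{-1}$.

We also note that the polynomial maps $\si^{\pm n}$ have degree $O(\l^n)$. Indeed, start with the bounds $(d_1,d_2,d_3)=(1,1,1)$ for the degrees of the coordinates. Composition with $\si_i$ replaces $d_i$ by $d_j+d_k$, and the triangle inequalities among the $d_i$ persist. This substitution is the matrix of $\si_i^*|_V$ given in \cite[Section 4]{IU2}, and the products corresponding to $\si^{\pm1}$ have eigenvalues $0,\l,\l^{-1}$.

\begin{lemma} \label{lem:K}
The set $K\subset\Sol(\th)$ of points with bounded two-sided orbit is compact, and it is bounded locally uniformly in $\th$.
\end{lemma}

\begin{proof}
The involution $\si_i$ is also given by $x_i\mapsto(x_j^2+x_k^2-\th_jx_j-\th_kx_k+\th_4)/x_i$. After homogenization, its two expressions have no common base point except $p_i$. The image of $L\setminus\{p_i\}$ avoids $p_j$ and $p_k$. So $\si^{\pm1}$ is jointly holomorphic in the point and in $\th$, away from $p_\mp$.

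Therefore, for $\th$ near a given value, a fixed neighborhood of $p_\pm$ is attracted to $p_\pm$ under $\si^{\pm1}$. A fixed neighborhood of the rest of $L$ is mapped by $\si$ into that of $p_+$. Thus $K$ lies in a fixed closed ball of $\C^3$. It is closed, being the set of points whose whole orbit lies in that ball.
\end{proof}

Since $\RH$ is proper, $K(\ga)=\RH^{-1}(K)$ is compact. The fixed points of $\si^n$ on $\Sol(\th)$ form a compact analytic subset of $\C^3$, hence a finite set.

The next statement is the standard continuity principle for local residues; see \cite[Chapter 5]{GH}.

\begin{lemma} \label{lem:trace}
Let $\mathcal{X}\to D$ be a holomorphic submersion of manifolds with $q$-dimensional fibers. Let $Y\subset\mathcal{X}$ be a closed analytic subspace, locally defined by $q$ equations, which is proper over $D$ with finite fibers $Y_t$. If $w$ is holomorphic on $\mathcal{X}$, then $\sum_{y\in Y_t}w(y)$ is holomorphic in $t\in D$.
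\end{lemma}

From here to the end of Section \ref{sec:trace}, the parameter $\k$ is generic and we write $\Sol=\Sol(\th)$. Choose coordinates $[u_0:u_+:u_-]$ on $\P^2$ with $\pi(p_+)=[0:1:0]$ and $\pi(p_-)=[0:0:1]$. Through $\pi$ we regard
\[
h_+=\log^+\frac{|u_+|}{\max(|u_0|,|u_-|)},\qquad
h_-=\log^+\frac{|u_-|}{\max(|u_0|,|u_+|)}
\]
as functions on $X$. Then $h_\pm=-\log\mathrm{dist}(\cdot,p_\pm)+O(1)$, and both functions are finite on $\Sol$.

\begin{lemma} \label{lem:growth}
There is a constant $C$ such that, for all $x\in\Sol$, $k,l\ge1$ and $n\ge2$,
\begin{gather}
h_+(\si^nx)\ge4h_+(x)-C,\qquad h_-(\si^{-n}x)\ge4h_-(x)-C, \label{eqn:attr}\\
\log^+\|x\|\le\l^{2-k}h_-(\si^{-k}x)+\l^{2-l}h_+(\si^lx)+C. \label{eqn:growth}
\end{gather}
\end{lemma}

\begin{proof}
Take small disjoint bidisks $U_\pm$ around $p_\pm$ in the coordinates of (F3). On $U_+$ put $\rho=-\log\max(|w_1|,|w_2|)$, so that $\rho=h_++O(1)$. The row sums of $N^j$ are at least $2^j$. They are also at least $\l^{j-1}$, because the off-diagonal entries of $N^j$ are those of $N$ multiplied by $(\l^j-\l^{-j})/(\l-\l^{-1})$. Hence
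\[
\rho\circ\si^j\ge\max(2^j,\l^{j-1})\,\rho\quad\mbox{on }U_+\qquad(j\ge0).
\]
As $h_+$ is nonnegative, and bounded outside $U_+$, the first inequality of (\ref{eqn:attr}) follows. The second is symmetric.

Near the compact set $L\setminus U_-$ the functions $w_i\circ\si$ are holomorphic and vanish on $L$, so they are $O(1/\|x\|)$. For $x$ in this neighborhood,
\[
\log^+\|x\|\le\rho(\si x)+O(1)\le\l^{2-l}h_+(\si^lx)+O(1).
\]
In the same way $\log^+\|x\|\le\l^{2-k}h_-(\si^{-k}x)+O(1)$ near $L\setminus U_+$. Outside these two neighborhoods $\|x\|$ is bounded.
\end{proof}

\section{Degeneration of the Diagonal} \label{sec:diag}

A periodic orbit consists of orbit segments joined along the diagonal $\Delta\subset\Sol\times\Sol$. We now allow other ways of joining them.

\begin{definition}
A {\sl junction} is a closed analytic subspace $J\subset\Sol\times\Sol$, locally defined by two equations, for which there is a constant $c\ge0$ such that
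\[
h_+(b)\le h_+(a)+c,\qquad h_-(a)\le h_-(b)+c\qquad\mbox{for all }(a,b)\in J.
\]
We call $c$ a {\sl slack} of $J$.
\end{definition}

The diagonal is a junction. So is the affine part of $C\times C'$, whenever $C\not\ni p_-$ and $C'\not\ni p_+$ are effective divisors on $X$.

Fix $r\ge1$, and integers $k_j,l_j\ge1$ indexed by $j\in\Z/r\Z$. Given junctions $J_1,\dots,J_r$, a {\sl chain} is a point $(y_1,\dots,y_r)\in\Sol^r$ such that
\[
(a_{j+1},b_j)\in J_j\quad\mbox{for all }j,\qquad\mbox{where}\quad
a_j=\si^{-k_j}y_j,\quad b_j=\si^{l_j}y_j.
\]

\begin{lemma} \label{lem:chain}
If $c$ is a slack of every $J_j$, then every chain satisfies
\[
\log^+\|y_j\|\le\tfrac43\,c\,(\l^{2-k_j}+\l^{2-l_j})+C,
\]
with $C$ independent of the junctions.
\end{lemma}

\begin{proof}
Let $m_+=\max_jh_+(b_j)$, which is finite. Since $b_j=\si^{k_j+l_j}a_j$, inequality (\ref{eqn:attr}) gives
\[
m_+\le\max_jh_+(a_j)+c\le\tfrac14m_++c+O(1).
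\]
Hence $m_+\le\frac43c+O(1)$. The same bound holds for $\max_jh_-(a_j)$. Now apply (\ref{eqn:growth}).
\end{proof}

Thus the chains form a compact, hence finite, analytic subspace of $\Sol^r$, locally defined by $2r$ equations. Given polynomials $\vp_1,\dots,\vp_r$, put
\[
\Sigma(J_1,\dots,J_r)=\sum_{\rm chains}\vp_1(y_1)\cdots\vp_r(y_r).
\]
In the rest of this section we assume that
\begin{equation} \label{eqn:adm}
3\sum_{j=1}^r(\l^{2-k_j}+\l^{2-l_j})\deg\vp_j<1.
\end{equation}

\begin{lemma} \label{lem:Liouville}
Consider a closed analytic subspace of $\C\times\Sol\times\Sol$, locally defined by two equations, whose fiber $J(t)$ over $t\in\C$ is a junction with slack $2\log^+|t|+O(1)$. If one of the junctions is taken to be $J(t)$ and the others are fixed, then $\Sigma$ does not depend on $t$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:chain} the family of chains is proper over $\C$. By Lemma \ref{lem:trace} the number of chains is constant and $\Sigma$ is an entire function of $t$. By Lemma \ref{lem:chain} and (\ref{eqn:adm}), each term of $\Sigma$ is $O(|t|^{8/9})$ as $t\to\infty$. Liouville's theorem shows that $\Sigma$ is constant.
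\end{proof}

Define divisors and signs by
\[
\begin{array}{llll}
C_0=\pi^*\{u_-=0\}, & C_0'=\pi^*\{u_+=0\}, & \epsilon_0=1, & \\[1mm]
C_i=E_i, & C_i'=E_i, & \epsilon_i=-1 & (1\le i\le6).
\end{array}
\]
Then $p_-\notin C_i$ and $p_+\notin C_i'$. The classes $[C_i]=[C_i']$ form an orthogonal basis of $H$, with self-intersections $\epsilon_i$.

\begin{proposition} \label{prop:diag}
In any one position, the other junctions being fixed,
\[
\Sigma(\dots,\Delta,\dots)=\sum_{i=0}^6\epsilon_i\,\Sigma(\dots,C_i\times C_i',\dots).
\]
\end{proposition}

\begin{proof}
Write $\pi(a)=[u_0:u_+:u_-]$ and $\pi(b)=[v_0:v_+:v_-]$, and define $J(t)\subset\Sol\times\Sol$ by
\[
u_0v_+=t\,u_+v_0,\qquad u_-v_0=t\,u_0v_-,\qquad u_-v_+=t^2u_+v_-.
\]
For $t\ne0$ these equations say that $\pi(b)=[u_0:tu_+:t^{-1}u_-]$. This is locally a pair of equations, and the definition of $h_\pm$ shows that $2\log^+|t|$ is a slack.

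Let $t=0$. If $v_+\ne0$ then $a=p_+$, and if $u_-\ne0$ then $b=p_-$. Neither point is in $\Sol$. So $u_-=v_+=0$, and for the same reason $u_0v_0\neq0$. Near such a point of the family the third equation follows from the first two. Hence $J(0)=C_0\times C_0'$, and Lemma \ref{lem:Liouville} applies. It gives
\[
\Sigma(\dots,J(1),\dots)=\Sigma(\dots,C_0\times C_0',\dots).
\]

The junction $J(1)$ is defined by $\pi(a)=\pi(b)$. It coincides with $\Delta$ away from the sets $E_i\times E_i$. Any two points of $E_i$ lie in a common chart in which $\pi(\xi,\eta)=(\xi,\xi\eta)$. In this chart the ideal of $J(1)$ is
\[
(\xi-\xi',\ \xi(\eta-\eta')),
\]
while those of $\Delta$ and $E_i\times E_i$ are $(\xi-\xi',\eta-\eta')$ and $(\xi-\xi',\xi)$. The multiplicity of a zero-dimensional complete intersection is additive when one of its equations factors. Therefore
\[
\Sigma(\dots,J(1),\dots)=\Sigma(\dots,\Delta,\dots)+\sum_{i=1}^6\Sigma(\dots,E_i\times E_i,\dots),
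\]
and the proposition follows.
\end{proof}

\section{A Trace Formula on Smooth Cubic Surfaces} \label{sec:trace}

We attach to each polynomial an endomorphism of the six-dimensional space $W$. A pair $(k,l)$ of positive integers is {\sl admissible}\/ for $\vp$ if $3(\l^{2-k}+\l^{2-l})\deg\vp<1$.

\begin{proposition} \label{prop:M}
There is a linear map $\vp\mapsto M(\vp)$ from polynomials to $\mathrm{End}\,W$ with the following property. If $(k,l)$ is admissible for $\vp$, and $C\not\ni p_-$, $C'\not\ni p_+$ are effective divisors on $X$, then
\begin{equation} \label{eqn:M}
\sum_{x\in\si^k(C\cap\Sol)\,\cap\,\si^{-l}(C'\cap\Sol)}\vp(x)=[C]\cdot F^kM(\vp)F^l[C'].
\end{equation}
\end{proposition}

\begin{proof}
The left-hand side is $\Sigma(C\times C')$ with $r=1$, and it is additive in $C$ and in $C'$. Let two linearly equivalent effective divisors avoiding $p_-$ be given by sections $s_0$ and $s_1$, scaled so that $s_0(p_-)=s_1(p_-)$. The divisor
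\[
C(t)=\{s_0+t(s_1-s_0)=0\}
\]
stays at distance at least $\mathrm{const}/(1+|t|)$ from $p_-$. So $C(t)\times C'$ has slack $\log^+|t|+O(1)$, and Lemma \ref{lem:Liouville} shows that the sum is the same for $t=0$ and $t=1$. The same argument applies to $C'$.

Every class in $\mathrm{Pic}\,X=H^2(X,\Z)$ is a difference of effective divisors avoiding $p_\pm$. Hence the sum equals $[C]\cdot M_{k,l}[C']$ for a unique $M_{k,l}\in\mathrm{End}\,H$.

By (F2), the divisor $\si^*C'$ is the closure of $\si^{-1}(C'\cap\Sol)$ and meets $L$ at most in $p_-$. Substituting it for $C'$, and arguing similarly with $C$, we get
\[
M_{k,l+1}=M_{k,l}F,\qquad M_{k+1,l}=FM_{k,l}.
\]
The line $L_{i_1}$ avoids $p_+$ and has no point in $\Sol$. So its class spans $\ker F$ and is killed by $M_{k,l}$. Likewise $[L_{i_m}]$ spans $\ker F'$, and the image of $M_{k,l}$ lies in $[L_{i_m}]^\perp=W$. Since $F$ is invertible on $W$, we can write $M_{k,l}=F^kM(\vp)F^l$ with a unique $M(\vp)\in\mathrm{End}\,W$. The two relations above show that $M(\vp)$ is independent of $(k,l)$. It is therefore linear in $\vp$.
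\end{proof}

\begin{theorem} \label{thm:trace}
Let $\k$ be generic. Let $n_1,\dots,n_r\ge2$ be integers and $\vp_1,\dots,\vp_r$ polynomials such that
\[
\deg\vp_1+\dots+\deg\vp_r\le\l^{n_j/2-4}\qquad(1\le j\le r).
\]
Put $n=n_1+\dots+n_r$ and $m_j=n_1+\dots+n_{j-1}$. Then
\[
\sum_{x\in\Sol,\ \si^nx=x}\ \prod_{j=1}^r\vp_j(\si^{m_j}x)
=\Tr\bigl(M(\vp_1)F^{n_1}\cdots M(\vp_r)F^{n_r}\,|\,W\bigr).
\]
\end{theorem}

\begin{proof}
Write $n_j=l_j+k_{j+1}$ with $l_j=\lfloor n_j/2\rfloor$. The left-hand side of (\ref{eqn:adm}) is then at most $6\l^{-3/2}$, which is less than $1$ because $\l\ge2+\sqrt3$.

If all junctions are diagonal, the chain equations read $y_{j+1}=\si^{n_j}y_j$. Eliminating $y_2,\dots,y_r$ shows that the sum in the theorem is $\Sigma(\Delta,\dots,\Delta)$. Apply Proposition \ref{prop:diag} in each position in turn. When $J_j=C_{q_j}\times C_{q_j}'$ for all $j$, the equations for $y_1,\dots,y_r$ separate and the multiplicities multiply. By (\ref{eqn:M}) we obtain
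\[
\sum_{q_1,\dots,q_r=0}^6\ \prod_{j\in\Z/r\Z}\epsilon_{q_j}\,
\bigl([C_{q_{j-1}}]\cdot F^{k_j}M(\vp_j)F^{l_j}[C_{q_j}]\bigr).
\]
This is the trace of the product of the operators $F^{k_j}M(\vp_j)F^{l_j}$, $j=1,\dots,r$, written in the orthogonal basis $[C_0],\dots,[C_6]$. Cyclic invariance of the trace gives the formula.
\end{proof}

\section{Proofs of the Main Theorems} \label{sec:MT}

We now let $\k$ be arbitrary. Since $\RH$ is a resolution of a normal surface, a function holomorphic near $K(\ga)$ is the pull-back of a function holomorphic near $K$ in $\Sol(\th)$. We identify the two, and we write $\mu$ also for its image under $\RH$. For generic $\k$ let $T_n$ be the zero-cycle of fixed points of $\si^n$ on $\Sol(\th)$, viewed as a measure.

\begin{lemma} \label{lem:limit}
The cycles $T_n$ extend to a continuous family of effective cycles of degree $\l^n+\l^{-n}+4$, defined for all $\k\in\mathcal{K}$. For each $\k$, the integral of $\vp$ against $T_n$ has the form $(\ref{eqn:T})$, with $\delta_s(n)$ as in Theorem $\ref{thm:main1}$. Moreover $\l^{-n}T_n\to\mu$.
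\end{lemma}

\begin{proof}
Let $\vp$ be a polynomial. By Lemmas \ref{lem:K} and \ref{lem:trace}, $T_n(\vp)$ is holomorphic on the set of generic parameters and locally bounded on $\mathcal{K}$. It therefore extends holomorphically to $\mathcal{K}$. When generic parameters tend to $\k_0$, the cycles stay in a bounded set, and all their limit cycles agree on polynomials. So the cycles converge, and this defines the continuous extension. Its support consists of fixed points of $\si^n$.

By (F1), an isolated fixed point of $\ga_*^n$ of multiplicity $e$ at $\k_0$ splits into fixed points of total multiplicity $e$ at nearby parameters. Since $\RH$ is biholomorphic for generic parameters, the cycle $T_n-\RH_*\Per_n^i(\ga;\k_0)$ is effective. At a smooth point of the cubic surface it vanishes, by conservation of multiplicity on the cubic surfaces. So it equals $\sum_s\delta_s(n)[s]$ with $\delta_s(n)\ge0$. Comparing degrees and using (\ref{eqn:IU}), we see that the $\delta_s(n)$ are bounded.

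Let $B\subset\C^3$ be a small closed ball around $s$. Its preimage in $\M_z(\k_0)$ is compact; choose a compact neighborhood $U$ of it in the total space of the family. For $\k$ near $\k_0$, the set $U\cap\M_z(\k)\cap\RH^{-1}(B)$ is nonempty and avoids $\partial U$. For generic such $\k$, its image is thus open and closed in $\Sol(\th)\cap B$. The latter is a Milnor fiber and is connected, so the image is all of it. Hence the fixed points tending to $s$ come from $U$, and they accumulate at fixed points on $\E_s$. If these are all isolated, it follows that $\delta_s(n)=0$.

Finally, $T_n$ dominates the image of $\mathcal{P}_n$, the difference has mass $o(\l^n)$, and all supports lie in $K$. So (F5) gives $\l^{-n}T_n\to\mu$.
\end{proof}

The next lemma is the usual Oka--Weil approximation, with its geometric rate.

\begin{lemma} \label{lem:approx}
If $\vp$ is holomorphic near $K$, then $\vp=\sum_{d\ge0}\vp_d$ on $K$, where $\vp_d$ is a polynomial of degree $O(d)$ and $\sup_K|\vp_d|=O(2^{-d})$.
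\end{lemma}

\begin{proof}
Use the maximum norm on $\C^3$, and take $R>0$ with $\|x\|\le R$ on $K$. The compact sets $\{x\in\Sol(\th):\|\si^jx\|\le3R\mbox{ for }|j|\le q\}$ decrease to $K$. So $\vp$ is holomorphic near one of them. The map $x\mapsto(\si^jx)_{|j|\le q}$ embeds the corresponding open set, defined by strict inequalities, as a closed analytic subspace of a polydisk of radius $3R$. By Cartan's Theorem B, $\vp$ extends holomorphically to this polydisk. Let $\vp_d$ be the pull-back of the homogeneous part of degree $d$ of the extension. Cauchy's estimates give the bound.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main1}$]
We begin with (2). Let $n\ge2$ and $\deg\vp\le\l^{n/2-4}$. For generic $\k$, Theorem \ref{thm:trace} gives $T_{n+j}(\vp)=\Tr(M(\vp)F^{n+j})$ for all $j\ge0$. The operator $F|_W$ is annihilated by $(t-1)(t-\l)(t-\l^{-1})$, so
\begin{equation} \label{eqn:rec}
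T_{n+3}(\vp)-(\alpha+1)T_{n+2}(\vp)+(\alpha+1)T_{n+1}(\vp)-T_n(\vp)=0.
\end{equation}
By Lemma \ref{lem:limit} this holds for every $\k$. In the stated range of $n$, therefore, $T_n(\vp)$ is a linear combination of $\l^n$, $1$ and $\l^{-n}$. The first coefficient is $\int\vp\,d\mu$ by the same lemma, and the other two define $\nu(\vp)$ and $\mu'(\vp)$. This proves (2). In the same range we get
\begin{equation} \label{eqn:moment}
\int\vp\,d\mu=\frac{T_{n+2}(\vp)-(1+\l^{-1})T_{n+1}(\vp)+\l^{-1}T_n(\vp)}{\l^n(\l-1)(\l-\l^{-1})}.
\end{equation}
In particular the polynomial moments of $\mu$ are continuous in $\k$.

We turn to (1). Let $\|\vp\|$ denote the supremum of $|\vp|$ over all periodic points. Suppose that $\deg\vp\le d$ with $d\ge1$, and let $n_0$ be the least integer with $d\le\l^{n_0/2-4}$. Then $\l^{n_0}$ is comparable to $d^2$. The three numbers $\l^{n_0}\int\vp\,d\mu$, $\nu(\vp)$ and $\l^{-n_0}\mu'(\vp)$ are fixed linear combinations of $T_{n_0}(\vp)$, $T_{n_0+1}(\vp)$ and $T_{n_0+2}(\vp)$. Hence
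\begin{equation} \label{eqn:coef}
|\nu(\vp)|\le Cd^2\|\vp\|,\qquad|\mu'(\vp)|\le Cd^4\|\vp\|.
\end{equation}
Now let $\vp=\sum\vp_d$ be as in Lemma \ref{lem:approx}. By (\ref{eqn:coef}) the series $\nu(\vp):=\sum\nu(\vp_d)$ and $\mu'(\vp):=\sum\mu'(\vp_d)$ converge. By (2), only the terms with $d\ge c\l^{n/2}$ contribute to $R_n(\vp)$, for some $c>0$. Each contributes $O((\l^n+d^4)2^{-d})$, which gives the required bound. The expansion (\ref{eqn:main}) determines $\nu(\vp)$ and $\mu'(\vp)$ uniquely, so they are well defined and linear in $\vp$.

For (3) it suffices to violate (\ref{eqn:rec}), for every large $n$, by a polynomial of degree $O(\l^{n/2})$. The Riccati curves carry a bounded number of isolated fixed points of any iterate, and $\si^6$ has finitely many fixed points. By (F5) there is thus a saddle fixed point $p$ of $\si^{n+3}$ in the smooth part of $\Sol(\th)$ with $\si^6p\ne p$. It is not fixed by $\si^n$, $\si^{n+1}$ or $\si^{n+2}$.

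Put $k=\lfloor n/2\rfloor$ and $G_j=\si^k-\si^{k-n-j}$ for $0\le j\le3$. Each $G_j$ is a polynomial map to $\C^3$ of degree $O(\l^{n/2})$, and its zeros on $\Sol(\th)$ are the fixed points of $\si^{n+j}$. Since $p$ is a saddle, $dG_3$ is injective on $T_p\Sol(\th)$. So the cubic equation and two suitable components of $G_3$ form a system $f_1,f_2,f_3$ with nonzero Jacobian at $p$. Write
\[
f_i(x)=\sum_{j=1}^3g_{ij}(x)\,(x_j-x_j(p)),\qquad\deg g_{ij}<\deg f_i.
\]
Then $\det(g_{ij})$ is nonzero at $p$ and vanishes at every other common zero of the $f_i$. Multiply it, for $j=0,1,2$, by a component of $G_j$ that is nonzero at $p$. The product $\vp$ has degree $O(\l^{n/2})$, and it satisfies $T_n(\vp)=T_{n+1}(\vp)=T_{n+2}(\vp)=0\ne T_{n+3}(\vp)$.
\end{proof}

\begin{proof}[Proofs of Corollaries $\ref{cor:piece}$ and $\ref{cor:real}$]
The function $1_A$ extends to a locally constant function near $K(\ga)$, so Theorem \ref{thm:main1} applies to it. For $\vp=1_A$ the left-hand side of (\ref{eqn:rec}) is an integer tending to $0$. It thus vanishes for large $n$, and so does $R_n(1_A)$. Formula (\ref{eqn:moment}) then holds for $1_A$. Since $\l$ is a unit of $\Z[\l]$, Corollary \ref{cor:piece} follows.

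For a polynomial $\vp$ of degree at most $d$, with $d\ge1$, we have for every $n$
\[
\Bigl|T_n(\vp)-\l^n\int\vp\,d\mu\Bigr|\le C\min(d^2,\l^n)\,\|\vp\|.
\]
This is trivial for $n<n_0$ and follows from (\ref{eqn:coef}) for $n\ge n_0$. Under the hypothesis of Corollary \ref{cor:real}, the periodic points and the support of $\mu$ lie in a cube of $\R^3$. By Jackson's theorem, a $C^\beta$ function on this cube is a sum of polynomials of degrees at most $2^j$ and sizes $O(2^{-\beta j})$, $j\ge0$. The total error is $O(\sum_j2^{-\beta j}\min(4^j,\l^n))$, which gives both assertions.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main2}$]
Write $I_n(\vp,\psi)$ for the left-hand side. First let $\vp$ and $\psi$ be polynomials with $\deg\vp+\deg\psi\le\l^{n/2-4}$, where $n\ge2$, and let $\k$ be generic. Let $P$ be the spectral projection of $F|_W$ for the eigenvalue $\l$. By Lemma \ref{lem:limit} and Theorem \ref{thm:trace} with $r=2$,
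\begin{equation} \label{eqn:corr}
\begin{split}
I_n(\vp,\psi)&=\lim_{q\to\infty}\l^{-n-q}\,\Tr(M(\vp)F^nM(\psi)F^q)\\
&=\l^{-n}\,\Tr(M(\vp)F^nM(\psi)P).
\end{split}
\end{equation}
So in this range $I_n$ satisfies the linear recurrence with characteristic roots $1,\l^{-1},\l^{-2}$. The coefficients of $\psi\circ\si^n$ and the moments of $\mu$ are continuous in $\k$, so the recurrence holds for every $\k$. Since $\mu$ is mixing, the constant term of $I_n$ is $\int\vp\,d\mu\int\psi\,d\mu$. This proves the polynomial case.

Solving for the coefficients from the first three values of $n$ in the range gives $|B_i(\vp,\psi)|\le C(1+\deg\vp+\deg\psi)^4\|\vp\|\|\psi\|$. In general, expand $\vp=\sum\vp_d$ and $\psi=\sum\psi_e$ by Lemma \ref{lem:approx}. The series $B_i(\vp,\psi):=\sum_{d,e}B_i(\vp_d,\psi_e)$ converge. Only the pairs with $d+e\ge c\l^{n/2}$ contribute to the remainder, each by $O((d+e)^42^{-d-e})$. Summing these bounds completes the proof.
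\end{proof}

\section{Moments of a Monodromy Trace} \label{sec:Ex}

We illustrate Theorem \ref{thm:trace} by computing one of the matrices $M(x_i)$. Let $i$ be the index different from $i_1$ and $i_m$. Let $q$ be the order of the pole of $x_i\circ\si$ along $L_i$, and put
\[
b=\frac{q}{2(\l-\l^{-1})}.
\]
The integer $q$ is positive because $\si$ contracts $L_i$ to a pole of $x_i$. It is determined by $F|_V$, so it depends only on $\ga$.

\begin{theorem} \label{thm:explicit}
For every $\k\in\mathcal{K}$ and every $n\ge10$,
\begin{gather*}
T_n(x_i)=\th_i\,(b\l^n+1-b\l^{-n}),\\
\int x_i\cdot(x_i\circ\ga_*^n)\,d\mu=b^2\th_i^2+b\,(\th_i^2-2\th_4-8)\,\l^{-n}-b^2\th_i^2\,\l^{-2n}.
\end{gather*}
\end{theorem}

\begin{proof}
By continuity we may take $\th$ in a dense Zariski open set. After relabeling, $i=1$, $p_+=p_2$ and $p_-=p_3$. Then $W=[L_3]^\perp$ and $W':=F'(H)=[L_2]^\perp$, and the intersection pairing between $W'$ and $W$ is nondegenerate.

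The function $x_1$ extends to a conic bundle $X\to\P^1$ whose fiber at infinity is $L_2+L_3$. Let $\phi\in V\cap W\cap W'$ be the class of a fiber. On $L_1$ use the coordinate $\tau=X_3/X_2$, which is $0$ at $p_+$ and $\infty$ at $p_-$. There $x_1=-\tau-\tau^{-1}$. The finite singular fibers lie over the roots $r_1,\dots,r_4$ of the discriminant
\[
(x^2-4)(x^2-\th_1x+\th_4)-\th_2\th_3x+\th_2^2+\th_3^2.
\]
The fiber over $r_j$ consists of two lines $D_j$ and $D_j'$, meeting $L_1$ at $\tau_j$ and $\tau_j^{-1}$. The classes $e_j=[D_j-D_j']$ form an orthogonal basis of $V^\perp$ with $e_j^2=-4$. Putting $\rho_j=\tau_j-\tau_j^{-1}$, we have
\begin{equation} \label{eqn:roots}
\sum_jr_j=\th_1,\qquad\sum_j\rho_j^2=\sum_j(r_j^2-4)=\th_1^2-2\th_4-8.
\end{equation}

Let $C$ and $C'$ be divisors whose supports meet $L$ only at $p_+$ and only at $p_-$ respectively. Put $\langle C,C'\rangle=\sum_{C\cdot C'}x_1$. Suppose that $C'-D=\mathrm{div}\,g$, where $D$ is a combination of components of finite fibers. Write $D\cdot L_1=\sum d_\nu[t_\nu]$ in the coordinate $\tau$.

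The function $g$ is a unit near $L_3$, so it is constant on $L_3$, say equal to $1$. Since $1/x_1$ is a local equation of $L_3$ at $p_+$, we can write $g=1+g_1/x_1$ with $g_1$ holomorphic near $p_+$. On $L_1$ we have $g=\prod(1-\tau/t_\nu)^{-d_\nu}$, whence $g_1(p_+)=-\sum d_\nu/t_\nu$. The residues of $x_1\,dg/g$ on the branches of $C$ at $p_+$ add up to $g_1(p_+)\,[C]\cdot\phi$. The residue theorem on the components of $C$ gives
\begin{equation} \label{eqn:res}
\langle C,C'\rangle=\sum_{C\cdot D}x_1+([C]\cdot\phi)\sum_\nu d_\nu/t_\nu.
\end{equation}
There is a symmetric formula, with $C$ and $C'$ exchanged and $t_\nu$ replaced by $t_\nu^{-1}$.

The case $D=0$ shows that $\langle C,C'\rangle$ depends only on the classes. By (\ref{eqn:M}) it is the bilinear form $c\cdot Mc'$ on $W'\times W$, where $M=M(x_1)$. Taking for $D$ a multiple of a whole fiber, and then $D_j-D_j'$, we obtain
\[
\begin{array}{ll}
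c\cdot M\phi=0,\qquad & c\cdot Me_j=r_j\,c\cdot e_j-\rho_j\,c\cdot\phi,\\[1mm]
\phi\cdot Mc'=0,\qquad & e_j\cdot Mc'=r_j\,e_j\cdot c'+\rho_j\,\phi\cdot c'.
\end{array}
\]

The spaces $V\cap W'$ and $V\cap W$ are two-dimensional and contain $\phi$. On their product, $c\cdot Mc'$ is therefore a constant multiple of $(c\cdot\phi)(\phi\cdot c')$. To find the constant, let $C$ and $C'$ be the zero divisors of $x_2\circ\si_2$ and $x_3\circ\si_3$. They meet $L$ only at $p_2$ and only at $p_3$ respectively. Their classes are $[L+L_2]$ and $[L+L_3]$, so they meet each other six times and each meets a fiber twice. Their intersection is given by
\[
x_2+x_1x_3=\th_2,\qquad x_3+x_1x_2=\th_3,\qquad x_1^2+x_3^2-\th_1x_1-\th_3x_3+\th_4=0.
\]
Substituting $x_3=(\th_3-\th_2x_1)/(1-x_1^2)$ yields an equation $x_1^6-\th_1x_1^5+\cdots=0$. Thus $\langle C,C'\rangle=\th_1$ and the constant is $\th_1/4$. Altogether,
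\[
Me_j=r_je_j-\rho_j\phi,\qquad
Mv=\frac{\phi\cdot v}4\Bigl(\th_1\phi-\sum_j\rho_je_j\Bigr)\quad(v\in V\cap W).
\]

The class $F\phi$ is that of the polar divisor of $x_1\circ\si$, so $\phi\cdot F\phi=2q$. Together with $\phi\cdot\phi=0$ this gives $\phi\cdot F^n\phi=4b(\l^n-\l^{-n})$ and $\phi\cdot P\phi=4b$. Consequently
\[
\Tr(MF^n)=\sum_jr_j+b\th_1(\l^n-\l^{-n}),\qquad
\Tr(MF^nMP)=b^2\th_1^2(\l^n-\l^{-n})+b\sum_j\rho_j^2.
\]
The theorem now follows from Theorem \ref{thm:trace} and formulas (\ref{eqn:corr}) and (\ref{eqn:roots}).
\end{proof}

For the Pochhammer loop, $\si=(\si_1\si_2\si_3)^2$ and $i=2$. The pole orders of $(x_1,x_2,x_3)$ along $L_2$ are $(1,0,1)$. Under the six successive involutions they become $(1,0,1)$, $(1,2,1)$, $(3,2,1)$, $(3,2,5)$, $(3,8,5)$ and $(13,8,5)$. Hence $q=8$ and $b=1/(2\sqrt5)$, which gives Example \ref{ex:Poch}.

\end{document}
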